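# Deconvolution for a one-sided distribution with unknown errors

Claude

*Autonomous unpublished manuscript*

**Abstract:** We observe $n$ independent copies of $X=\tau+Y+Z$, where $\tau$ is a constant, $Y\ge0$, and the error $Z$ is symmetric and independent of $Y$. The distributions of $Y$ and $Z$ are both unknown, and there are neither replicates nor a sample of errors. The variable $Y$ has either an atom at zero or a density that behaves like a power at zero. We show that the law of $X$ determines that of $Y$ up to $N$ real parameters, where $N$ counts the zeros of the Laplace transform of $Y$ in the right half-plane. For $N=0$ and ordinary smooth errors we find the minimax rates for $\tau$, for the mass of the atom and for the density. They equal the rates for a known error distribution, with one exception: if $\tau$ is known and the density is sufficiently flat at zero, the optimal rate for the density is slower. For a generic bounded $Y$ the same rates are attained whatever the value of $N$.

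## 1. Introduction

Suppose that we observe independent copies $X_1,\ldots,X_n$ of
$$X=\tau+Y+Z,\tag{1.1}$$
where $\tau$ is a real number, $Y\geq 0$, and $Z$ is independent of $Y$ and symmetric about zero. In the leading case $Y$ equals zero with probability $p$ and otherwise has a density $f$ on $(0,\infty)$. We also allow $Y$ to have a density $f$ and no atom. We want to estimate $\tau$, $p$ and $f$ from this one sample, without knowing the distribution of $Z$.

Van Es, Gugushvili and Spreij [10] studied deconvolution with an atom for $\tau=0$ and normal errors of known variance, without a sign restriction on $Y$. Minimax rates for known error distributions were obtained in [16]; see [11] for the case without an atom, and [20, 22] for related work. Knowledge of the error distribution is the least realistic assumption of this theory. It is usually replaced by a parametric error model [5, 19], a sample of errors [23], replicated measurements [6, 7, 9, 21] or a multivariate signal [14].

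Much less is known for a single univariate sample. The closest work is that of Delaigle and Hall [8]. They observed that a symmetric error leaves the phase of the characteristic function intact, and obtained a consistent estimator by matching phases, assuming that the signal has no symmetric component. Florens, Simar and Van Keilegom [12] considered exactly (1.1), assumed that the law of $Y$ is determined by its odd cumulants, and estimated $\tau$ through a Laguerre expansion. Signals with finitely many values are treated in [4, 18]. To our knowledge, no minimax rate has been found in this setting for a nonparametric class of signals.

Model (1.1) arises in several ways. It is the stochastic frontier model of [1], with frontier $\tau$ and inefficiency $Y$, stripped of its parametric assumptions; for endpoint estimation with known errors see [15]. With an atom it is the two-groups model of multiple testing, with one-sided effects and an unknown symmetric null distribution. It covers the mutation experiment of [20], in which all non-zero effects have the same sign. It also covers the compound Poisson example of [10] when the jumps are positive, with the Brownian increments replaced by symmetric errors of unknown law.

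We write $\phi_W$ for the characteristic function of $W$, and $\phi_{emp}$ for the empirical characteristic function of the sample. Our basic assumption describes the left endpoint of $Y$.

**Condition 1.1.** *We have $Y\ge0$ and $\mathrm E Y<\infty$, the function $\phi_Y$ has no real zeros, and for some $\kappa\ge0$ and $a_0>0$,*
$$A(t):=(1-it)^{\kappa}\phi_Y(t)\to a_0\qquad\text{as }|t|\to\infty .$$

An atom corresponds to $\kappa=0$ and $a_0=p$. A density with a jump at zero corresponds to $\kappa=1$ and $a_0=f(0+)$. In general one should think of $f(x)\sim a_0x^{\kappa-1}/\Gamma(\kappa)$ as $x\downarrow0$.

Since $Y\ge0$, the function $\phi_Y$ extends analytically to the upper half-plane $\mathbb C_+$. Let $N$ be its number of zeros there, counted with multiplicity. Let $\theta_Y$ be the continuous argument of $\phi_Y$ on $\mathbb R$ with $\theta_Y(0)=0$. Because $\phi_Z$ is real, the data carry the phase $\theta(t)=\tau t+\theta_Y(t)$. If $N=0$, the phase determines the modulus:
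$$\log|\phi_Y(t)|=\mathcal K\theta_Y(t),\qquad \mathcal Kg(t):=\frac{2t^2}{\pi}\,\mathrm{p.v.}\!\int_0^\infty\frac{g(u)}{u(u^2-t^2)}\,du .\tag{1.2}$$
If moreover $\kappa=0$, then
$$\log p=-\frac2\pi\int_0^\infty\frac{\theta_Y(u)}{u}\,du.\tag{1.3}$$
These are the classical minimum phase relations of Bode [3]. The role of opposite zeros in reconstruction from phase, which appears below, is also known in signal processing [17]. Our contribution is to bring these facts to (1.1) and to derive the resulting optimal rates.

We now construct the estimators. They use the constants $\kappa,r,L$ of Condition 1.2 below and $J=\lfloor r+1/2\rfloor$. They use no information about $Z$.

*Cut-offs.* For $\alpha>0$, let $T(\alpha)$ be the largest power of two $T\in[8,n]$ such that
$$\min_{0\le u\le T}|\phi_{emp}(u)|\ge \max(T^\alpha,\log n)/\sqrt n .\tag{1.4}$$
Put $T=T(r)$ and $S=T(r+1/2)/4$, so that $4S\le T$. If these do not exist, all estimators are set to zero.

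*The phase.* Let $\hat\theta$ be the continuous argument of $\phi_{emp}$ on $[0,T]$ with $\hat\theta(0)=0$. Let $\hat\tau u+\sum_{j=0}^J\hat c_ju^{-j}$ be its least squares approximation in $L^2(T/2,T)$. A similar high-frequency fit is used for Lévy processes in [2]. Define
$$\tilde\theta(u)=\begin{cases}\hat\theta(u)-\hat\tau u,&0\le u\le T,\\ \sum_{j=0}^J\hat c_ju^{-j},&u>T.\end{cases}\tag{1.5}$$
If $\tau$ is known, it replaces $\hat\tau$ in (1.5). For $\kappa=0$ put
$$\hat p=\exp\Big(-\frac2\pi\int_0^\infty\frac{\tilde\theta(u)-\hat c_01_{[u>T]}}{u}\,du\Big).\tag{1.6}$$
The final estimators $\hat\tau$ and $\hat p$ are truncated to $[-L,L]$ and $[0,1-1/L]$.

*The density.* Put $\hat F=\mathcal K\tilde\theta+i\tilde\theta$. For $0\le t\le S$, let $\hat\phi(t)$ be the projection of $e^{\hat F(t)}$ on the disc with centre zero and radius $L(1+t^2)^{-\kappa/2}$. For $t>S$, let $\hat\phi(t)=\sum_{j=0}^J\hat b_jt^{-\kappa-j}$, with complex coefficients fitted to $\hat\phi$ by least squares on $(S/2,S)$. The estimator $\hat f$ is the real function whose Fourier transform, for $t>0$, is
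$$\hat\phi(t)\quad\text{if }\kappa\ge1,\qquad\qquad \frac{\hat\phi(t)-\hat b_0}{1-\hat p}\quad\text{if }\kappa=0 .\tag{1.7}$$

We close the section with the classes over which risks are maximised.

**Condition 1.2.** *Let $\kappa\in\{0\}\cup[1,\infty)$ and $r>1/2$. Condition 1.1 holds, $|\tau|\le L$ and $\mathrm EY^2\le L$. Furthermore, $1/L\le|A|\le L$ on $\mathbb R$, $|A(t)-a_0|\le a_0/2$ for $|t|\ge L$, and*
$$A(t)=\sum_{j=0}^Ja_j(1-it)^{-j}+R(t),\qquad |a_j|\le L,\qquad\int(1+t^2)^r|R(t)|^2dt\le L .$$
*If $\kappa=0$, then also $p\le1-1/L$.*

This says that $f$ has Sobolev smoothness
$$s=r+\kappa$$
away from the endpoint. The terms with $j\ge1$ leave its boundary values free. For example, let $r-1/2$ not be an integer, let $\mathrm EY^2<\infty$, and let $\phi_Y$ have no real zeros. Then Condition 1.2 holds for large $L$ with $\kappa=0$ if $0<p<1$ and $f\in H^s(0,\infty)$. It holds with $\kappa=1$ if $f\in H^s(0,\infty)$, $f(0+)>0$ and $f'$ is integrable.

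**Condition 1.3.** *The error $Z$ is symmetric, $\mathrm EZ^2\le L$, and $w(t)/L\le\phi_Z(t)\le Lw(t)$ for $t\ge0$. Here either $w(t)=(1+t)^{-\rho}$ with $\rho>3/2$ (the ordinary smooth case), or $w(t)=\exp(-\lambda t^\gamma)$ with $\lambda,\gamma>0$ (the supersmooth case).*

Section 2 states the results. Section 3 gives examples, Section 4 comments on computation, and Section 5 contains the proofs.

## 2. Main results

We first settle what can be learned from the law of $X$. For bounded $Y$ the function $\phi_Y$ is entire. We then say that it has *no opposite zeros* if there is no $z$ with $\phi_Y(z)=\phi_Y(-z)=0$.

**Theorem 2.1.** *Assume Condition 1.1, and let $Z$ be symmetric with a characteristic function that vanishes on no interval.*

*(i) The number $N$ is finite and even. The law of $X$ determines $\tau$, $\theta_Y$ and $\kappa+2N$, and*
$$\phi_Y(t)=Q(t^2)\exp\big(\mathcal K\theta_Y(t)+i\theta_Y(t)\big)\tag{2.1}$$
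*for a real polynomial $Q$ of degree $N$ with $Q(0)=1$. In particular, if $\kappa$ is given and $N=0$, the laws of $Y$ and $Z$ are identified.*

*(ii) Let $N>0$. Suppose that for some $\alpha>2$ the density of $Y$ on $(0,\infty)$ and the density of $Z$ on $\mathbb R$ lie between two positive multiples of $(1+|x|)^{-\alpha}$. Then an $N$-parameter family of distinct pairs $(Y,Z)$ satisfies the assumptions with the same $\kappa$ and gives the same law of $X$.*

*(iii) If $Y$ is bounded and $\phi_Y$ has no opposite zeros, then the laws of $Y$ and $Z$ are identified among models with bounded $Y$ and the same $\kappa$, whatever the value of $N$.*

By (ii), the assumption $N=0$ cannot simply be dropped. By (i), it can be checked from the law of $X$.

We turn to rates. In the ordinary smooth case put
$$T_n=n^{1/(2s+2\rho)},\qquad S_n=n^{1/(2s+2\rho+1)},$$
and in the supersmooth case put $T_n=S_n=(\log n)^{1/\gamma}$. Let
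$$\mathcal R_n=\begin{cases}S_n^{-2s}+T_n^{-2r-3}&\text{if }\tau\text{ is unknown},\\ S_n^{-2s}+T_n^{-2r-5}&\text{if }\tau\text{ is known}.\end{cases}$$

**Theorem 2.2.** *In the supersmooth case assume $\kappa\in\{0,1\}$. Uniformly over all $(\tau,Y,Z)$ that satisfy Conditions 1.2 and 1.3 and have $N=0$,*
$$\mathrm E(\hat\tau-\tau)^2=O(T_n^{-2r-3}),\qquad \mathrm E\|\hat f-f\|_2^2=O(\mathcal R_n),$$
*and, if $\kappa=0$, $\ \mathrm E(\hat p-p)^2=O(T_n^{-2r-1})$.*

The next theorem is our main result. The minimax risk for unknown errors is $\inf\sup_{\tau,Y,Z}$ of the mean squared error, integrated in the case of $f$. The minimax risk for known errors is $\sup_Z\inf\sup_{\tau,Y}$ of the same quantity.

**Theorem 2.3.** *Consider the class of Theorem 2.2 in the ordinary smooth case, with $L$ sufficiently large. The minimax risks have the following exact orders.*

| Target | Errors unknown | Errors known |
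|---|---|---|
| $\tau$ | $n^{-\frac{2r+3}{2s+2\rho}}$ | the same |
| $p$, for $\kappa=0$ and $\tau$ known or unknown | $n^{-\frac{2r+1}{2r+2\rho}}$ | the same |
| $f$, for $\tau$ unknown | $n^{-\frac{2s}{2s+2\rho+1}}+n^{-\frac{2r+3}{2s+2\rho}}$ | the same |
| $f$, for $\tau$ known | $n^{-\frac{2s}{2s+2\rho+1}}+n^{-\frac{2r+5}{2s+2\rho}}$ | $n^{-\frac{2s}{2s+2\rho+1}}$ |

For $\kappa=0$, the rates for $p$ and $f$ are those that [16] obtains with a known error distribution and a known position of the atom. Here both are unknown. Knowledge of the errors improves a rate only in the last row, and there precisely when
$$\kappa>\frac52+\frac{s}{2s+2\rho+1}.$$
In that regime the obstacle is a small amount of variance that can be attributed to either $Y$ or $Z$.

For normal errors and $\kappa=0$, Theorem 2.2 gives $(\log n)^{-r}$ for $f$ and $(\log n)^{-r-1/2}$ for $p$. These are again the rates of [16], now without knowing that the errors are normal. We do not claim optimality over our classes in the supersmooth case.

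Finally, boundedness of $Y$ can replace the assumption $N=0$.

**Theorem 2.4.** *Fix $(\tau,Y)$ satisfying Condition 1.2, with any $N$. Suppose that $Y\le M$ for a known $M$ and that $\phi_Y$ has no opposite zeros. There are estimators, depending only on $\kappa,r,L,M$, such that*
$$(\hat\tau-\tau)^2=O_P(T_n^{-2r-3}),\qquad\|\hat f-f\|_2^2=O_P(\mathcal R_n),$$
*and, if $\kappa=0$, $\ (\hat p-p)^2=O_P(T_n^{-2r-1})$. This holds uniformly over the ordinary smooth errors of Condition 1.3.*

## 3. Examples

We have $N=0$ in each of the following cases.

1. *The atom has mass $p>1/2$*, as is usual in multiple testing. Then $|\phi_Y|\ge2p-1$ on the closed upper half-plane.
2. *The density $f$ is non-increasing*, with or without an atom. This includes the exponential and half-normal laws of frontier analysis. Indeed, $\phi_Y(iy)>0$, and for $t,y>0$ the imaginary part of $\phi_Y(t+iy)$ is a positive multiple of $\int_0^\infty\sin(tx)e^{-yx}f(x)\,dx>0$.
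3. *The variable $Y$ is infinitely divisible*, for instance gamma or compound Poisson with any intensity. Then $\phi_Y$ is the exponential of an analytic function on $\mathbb C_+$.

The assumption of Theorem 2.4 is generic. Let $f$ be any density with bounded support in $[0,\infty)$, with Fourier transform $\phi_f$, and let $\phi_Y=p+(1-p)\phi_f$. An opposite zero $z$, and in particular a real zero, satisfies
$$\phi_f(z)=\phi_f(-z)=-p/(1-p).$$
The entire function $\phi_f(z)-\phi_f(-z)$ is not identically zero, so it has at most countably many zeros. Hence $\phi_Y$ has neither real nor opposite zeros for all but countably many $p$.

Not every model is covered. For the gamma density with shape 8 used in [10], the zeros solve $(1-iz)^8=-(1-p)/p$. Thus $N=0$ for $p\geq0.35$, while $N=2$ for $p=0.25$. In the latter case $Y$ is unbounded and only Theorem 2.1 applies.

To illustrate the rates, take errors as smooth as the Laplace distribution, so that $\rho=2$. For a frontier model with $\kappa=1$ and $s=2$, the minimax risks are $n^{-5/8}$ for $\tau$ and $n^{-4/9}$ for $f$, whether or not the errors are known. For $\kappa=4$, $s=5$ and known $\tau$, the risk for $f$ is $n^{-2/3}$ with known errors and $n^{-1/2}$ with unknown errors.

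## 4. Computational issues

The estimators require two linear least squares fits, one principal value integral and one Fourier inversion. No iterative optimisation is involved. The part of $\mathcal K\tilde\theta$ that comes from $u>T$ is an elementary integral. The rest is a Hilbert transform, to which the Fast Fourier Transform applies. Theorem 2.4 adds one linear least squares problem in $N$ unknowns. We have not studied finite sample performance or a data-driven choice of $r$.

## 5. Proofs

We use the following standard facts, see [13]. The Hilbert transform $Hg(t)=\pi^{-1}\mathrm{p.v.}\int g(u)(t-u)^{-1}du$ is an isometry of $L^2(\mathbb R)$. The boundary values of a function $G$ in the Hardy space $H^2(\mathbb C_+)$ satisfy $\operatorname{Re}G=-H(\operatorname{Im}G)$. A bounded analytic function on $\mathbb C_+$ is the Poisson integral of its boundary values. If those values are the Fourier transform of a finite signed measure, the measure is carried by $[0,\infty)$.

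For an odd function $g$ we have
$$\mathcal Kg(t)=-t\,H[g(u)/u](t).\tag{5.1}$$

**Lemma 5.1.** *Assume Condition 1.1. Then $N$ is finite and even. Let $z_1,\ldots,z_N$ be the zeros of $\phi_Y$ in $\mathbb C_+$, and put*
$$Q(x)=\prod_{j=1}^N(1-x/z_j^2)=\sum_{j=0}^Nq_jx^j,\qquad\phi^*(z)=\phi_Y(z)/Q(z^2).$$
*Then $Q$ is real and $Q(t^2)>0$ on $\mathbb R$. Moreover, $\theta_Y(t)\to(\kappa+2N)\pi/2$ as $t\to\infty$, and almost everywhere on $\mathbb R$*
$$F:=\log\phi^*=\mathcal K\theta_Y+i\theta_Y .\tag{5.2}$$
*Finally,*
$$\log\frac{a_0}{q_N}=-\frac2\pi\int_0^\infty\frac{\theta_Y(u)-(\kappa+2N)\arctan u}{u}\,du .\tag{5.3}$$

*Proof.* The function $A(z)=(1-iz)^\kappa\phi_Y(z)$ grows at most polynomially in $\mathbb C_+$ and is bounded on $\mathbb R$. By the Phragmén–Lindelöf theorem it is bounded. Its Poisson representation shows that $A(z)\to a_0$ uniformly as $|z|\to\infty$ in the closed half-plane. Since there are no real zeros, $N$ is finite.

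We have $\phi_Y(iy)>0$ and $\phi_Y(-\bar z)=\overline{\phi_Y(z)}$. So the zeros come in pairs $z,-\bar z$, and each pair contributes the factor $|1-t^2/z^2|^2$ to $Q(t^2)$.

By the argument principle, the argument of $A$ increases by $2\pi N$ along $\mathbb R$. It is odd, so it tends to $\pi N$ at $+\infty$. The limit of $\theta_Y=\arg A+\kappa\arctan$ follows.

The function $\phi^*$ is analytic in $\mathbb C_+$ and has no zeros in its closure. Let $F$ be its logarithm with $F(0)=0$. Since $Q(t^2)>0$, we have $\operatorname{Im}F=\theta_Y$ on $\mathbb R$. Near zero $F(z)=O(|z|)$, because $\mathrm EY<\infty$, and at infinity $F(z)=O(\log|z|)$. Hence $F(z)/z\in H^2(\mathbb C_+)$, and (5.1) gives (5.2).

The function $F_1(z)=F(z)+(\kappa+2N)\log(1-iz)$ vanishes at zero and tends to $\log(a_0/q_N)$ at infinity. Integrate $F_1(z)/z$ around a large half-disc and take imaginary parts. This gives (5.3). □

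**Lemma 5.2.** *Assume Condition 1.1, let $Y$ be bounded, and let $\phi_Y$ have no opposite zeros. Let $P$ be a real polynomial of degree at most $N$ with $P(0)=0$. Then $\phi^*(t)P(t^2)$ is the Fourier transform of a finite signed measure. If this measure is carried by a half-line $(-\infty,M]$, then $P=0$.*

*Proof.* The ratio $P(t^2)/Q(t^2)$ is a constant plus the Fourier transform of an integrable function. This proves the first claim.

Under the support assumption, the transform extends to an analytic function $\psi$ on the lower half-plane, and $\psi(z)Q(z^2)=\phi_Y(z)P(z^2)$ there. Since $\phi_Y(-z_j)\ne0$, the polynomial $P$ vanishes at each $z_j^2$ to at least the same order as $Q$. So $P$ is a constant multiple of $Q$, and $P(0)=0$ forces $P=0$. □

*Proof of Theorem 2.1.* (i) On a dense set, $\phi_X/\overline{\phi_X}=e^{2i\theta}$. By continuity this determines $\theta$, and hence $\tau=\lim_{t\to\infty}\theta(t)/t$ and $\theta_Y$. The remaining claims follow from Lemma 5.1 and $\phi_Z(t)=e^{-i\tau t}\phi_X(t)/\phi_Y(t)$.

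(ii) Let $Q_1$ be real of degree $N$, with $Q_1(0)=1$ and coefficients within $\varepsilon$ of those of $Q$. For small $\varepsilon$, each of $Q_1(t^2)/Q(t^2)$ and its reciprocal is a constant $1+O(\varepsilon)$ plus an even function that is analytic and $O(\varepsilon(1+|t|^2)^{-1})$ in a fixed strip around $\mathbb R$. Shifting the contour shows that this function is the Fourier transform of a real even function bounded by $C\varepsilon e^{-c|x|}$.

Consider the signed measures of total mass one with transforms
$$\phi_Y(t)\,Q_1(t^2)/Q(t^2)\qquad\text{and}\qquad\phi_Z(t)\,Q(t^2)/Q_1(t^2).$$
The first transform is bounded and analytic in $\mathbb C_+$, so the first measure is carried by $[0,\infty)$. The second measure is symmetric. Their densities differ from the original ones by $O(\varepsilon(1+|x|)^{-\alpha})$, and an atom at zero is multiplied by $1+O(\varepsilon)$. For small $\varepsilon$ both are therefore probability measures satisfying the assumptions. The product of the two transforms is $\phi_Y\phi_Z$.

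(iii) By (i), a competing model has the same $\tau$, $N$ and $\phi^*$, and some polynomial $Q_1$. Apply Lemma 5.2 to $P=Q_1-Q$. □

From now on $n$ is large. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $\kappa,r,L$ and $w$. Lemmas 5.3–5.5 hold for every $N$.

**Lemma 5.3.** *Under Condition 1.2 there are a constant $u_0\lesssim1$ and coefficients $c_j,b_j$ such that, on $[u_0,\infty)$,*
$$\theta_Y(u)=\sum_{j=0}^Jc_ju^{-j}+e(u),\qquad\int_{u_0}^\infty u^{2r}e(u)^2du\lesssim1,\tag{5.4}$$
$$\phi_Y(t)=\sum_{j=0}^Jb_jt^{-\kappa-j}+e_1(t),\qquad\int_{u_0}^\infty t^{2s}|e_1(t)|^2dt\lesssim1.\tag{5.5}$$
*Here $c_0=(\kappa+2N)\pi/2$, and $b_0=p$ if $\kappa=0$. Moreover, $N\lesssim1$ and $Q(t^2)\asymp(1+t^2)^N$.*

*Proof.* For $u\ge L$ we have
$$\theta_Y(u)=\kappa\arctan u+\pi N+\operatorname{Im}\operatorname{Log}(A(u)/a_0).$$
For large $u$, both $A$ and $A-R$ lie in the disc $|z-a_0|\le a_0/2$. Replacing $A$ by $A-R$ therefore changes the right-hand side by $O(|R(u)|)$. What remains is a power series in $1/u$. Truncating it after $u^{-J}$ leaves $O(u^{-J-1})$, and $2J+2-2r>1$. This proves (5.4). Expanding $(1-it)^{-\kappa-j}$ in powers of $1/t$ gives (5.5).

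On $[0,L]$ we have $|\theta_Y'|\le\mathrm EY/|\phi_Y|\lesssim1$, so $N\lesssim1$. By the Poisson formula, $|A(z)-a_0|<a_0$ outside a fixed half-disc, so $|z_j|\lesssim1$. Since $|\phi_Y'|\le\mathrm EY$ on $\mathbb C_+$ and $|\phi_Y(\operatorname{Re}z_j)|\gtrsim1$, we also have $\operatorname{Im}z_j\gtrsim1$. Thus $|1-t^2/z_j^2|\asymp1+t^2$. □

We next reduce the analysis to non-random cut-offs. Define the event
$$\Omega=\Big\{\sup_{0\le u\le n}|\phi_{emp}(u)-\phi_X(u)|\le\frac{\log n}{4\sqrt n}\Big\}.$$
For each fixed $k\geq1$ we have $\mathrm P(\Omega^c)=O(n^{-k})$, uniformly over the class. Indeed, by Markov's inequality $\phi_{emp}$ has Lipschitz constant at most $n^k$ outside an event of probability $O(n^{-k})$. Hoeffding's inequality on a grid of mesh $n^{-k-1}$ then gives the claim. The squared errors of the estimators of Section 1 are always $O(n)$, so $\Omega^c$ contributes negligibly to the risks.

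On $\Omega$, inequality (1.4) implies the same inequality for $\phi_X$ with a factor $3/4$ on the right. Conversely, it is implied by the inequality for $\phi_X$ with a factor $5/4$. Since $|\phi_X(u)|\asymp w(u)(1+u)^{-\kappa}$, it follows that $T\asymp T_n$ and $S\asymp S_n$ on $\Omega$. So on $\Omega$ the pair $(T,S)$ takes only boundedly many values, and it suffices to treat each of them as fixed. For every such pair,
$$\xi(u):=\frac{\phi_{emp}(u)}{\phi_X(u)}-1\quad\text{satisfies}\quad|\xi(u)|\le\frac13\quad\text{on }\Omega,\quad 0\le u\le T.$$

In the supersmooth case we now set $\rho=2$. Put $\bar\rho=\rho+\kappa$ and $v(u)=1/(n|\phi_X(u)|^2)$. In both cases $(1+u)^{\bar\rho}|\phi_X(u)|$ is non-increasing up to a constant factor. Hence
$$v(u)\lesssim T^{-2r}\Big(\frac{1+u}{T}\Big)^{2\bar\rho}\ \text{ on }[0,T],\qquad v(u)\lesssim S^{-2r-1}\Big(\frac{1+u}{S}\Big)^{2\bar\rho}\ \text{ on }[0,4S].\tag{5.6}$$

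Write $\delta=\hat\theta-\theta$ and $\|W\|_\Omega=(\mathrm E[|W|^21_\Omega])^{1/2}$. The letters $U,U'$ denote powers of two that are at least one. Put
$$\eta_U=T^{-r-1/2}(U/T)^{\bar\rho-1/2},\qquad\Delta=T|\hat\tau-\tau|+\sum_{j=0}^JT^{-j}|\hat c_j-c_j| ,$$
where $\hat\tau$ is the untruncated estimator. By (5.6) at $u=0$, we have $n^{-1/2}\lesssim\eta_1$.

**Lemma 5.4.** *For $0\le u\le T$, for $U\le T/2$, and for any non-random real function $m$ with $|m|\le1$,*
$$\|\delta(u)\|_\Omega\lesssim\min(1,u)\sqrt{v(u)},\qquad\Big\|\frac1U\int_U^{2U}m(u)\delta(u)\,du\Big\|_\Omega\lesssim\eta_U,\qquad\|\Delta\|_\Omega\lesssim T^{-r-1/2}.$$

*Proof.* On $\Omega$ we have $\delta=\operatorname{Im}\operatorname{Log}(1+\xi)$. Therefore $|\delta|\le2|\xi|$ and $|\delta-\operatorname{Im}\xi|\le|\xi|^2$. The first bound follows from $\operatorname{Var}(e^{iuX})\le\min(1,u^2\mathrm EX^2)$.

For the second, let $v_U=T^{-2r}(U/T)^{2\bar\rho}$, so that $\eta_U^2=v_U/U$. The density $f_X$ of $X$ is bounded by $\int\phi_Z\lesssim1$. Plancherel's identity gives
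$$\mathrm E\Big|\frac1U\int_U^{2U}m\xi\Big|^2\le\frac{2\pi\|f_X\|_\infty}{U^2}\int_U^{2U}v(u)\,du\lesssim\eta_U^2 .$$
Since $\mathrm E|\xi(u)|^4\lesssim v(u)^2$, the quadratic remainder contributes at most a constant times $v_U$. Finally $v_U\le\eta_U$, because $Uv_U\le T^{1-2r}\le1$.

For the third bound, substitute $u=Tx$ in the least squares problem. The basis functions become multiples of $x,1,x^{-1},\ldots,x^{-J}$ on $[1/2,1]$. By (5.4), each of $T(\hat\tau-\tau)$ and $T^{-j}(\hat c_j-c_j)$ equals $\int_{1/2}^1m(x)(\delta+e)(Tx)\,dx$ for a fixed bounded function $m$. Apply the second bound to $\delta$ and the Cauchy–Schwarz inequality to $e$. □

The next lemma controls the propagation of the phase error through $\mathcal K$. Let $\chi=1$ if $\tau$ is unknown and $\chi=0$ otherwise.

**Lemma 5.5.** *Let $I=[U,2U]$ with $U\le S/2$, or let $I=[0,1]$ and $U=1$. Then*
$$\mathrm E\Big[1_\Omega\int_I|\hat F-F|^2\Big]\lesssim U\,B(U),$$
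*where*
$$B(U)=S^{-2r-1}(U/S)^{2\bar\rho}+\eta_U^2\log^2(2T/U)+U^4T^{-2r-5}+\chi U^2T^{-2r-3}.$$

*Proof.* Write $\tilde\theta-\theta_Y=\delta1_{[0,T]}+\delta_1$. On $[0,T]$ we have $\delta_1(u)=-\chi(\hat\tau-\tau)u$, and for $u>T$ we have $|\delta_1(u)|\le\Delta+|e(u)|$.

By Lemma 5.4 and (5.6), the imaginary part of $\hat F-F$ is covered by the first and last terms of $B(U)$. By (5.2), the real part is $\mathcal K(\delta1_{[0,T]})+\mathcal K\delta_1$.

For $t\le T/4$,
$$\mathrm{p.v.}\!\int_0^T\frac{du}{u^2-t^2}=-\int_T^\infty\frac{du}{u^2-t^2}=O(1/T).$$
Together with (5.4), this gives
$$|\mathcal K\delta_1(t)|\lesssim\frac{t^2\Delta}{T^2}+t^2\int_T^\infty\frac{\Delta+|e(u)|}{u^3}\,du\lesssim\frac{t^2}{T^2}\big(\Delta+T^{-r-1/2}\big).$$
By Lemma 5.4, this is covered by the third term of $B(U)$.

Let $I'=[U/2,4U]$ if $I=[U,2U]$, and $I'=[0,2]$ if $I=[0,1]$. In both cases $I'\subset[0,4S]$. By (5.1) and the isometry property of $H$,
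$$\int_I|\mathcal K(\delta1_{I'})|^2\lesssim U^2\int_{I'}\frac{\delta(u)^2}{u^2}\,du .$$
By Lemma 5.4 and (5.6), this is covered by the first term of $B(U)$.

For $t\in I$ and $u\notin I'$, the kernel of $\mathcal K$ is bounded by a constant times $u^{-1}\min(1,t^2/u^2)$. Split $[0,T]\setminus I'$ into dyadic intervals and its part in $[0,1]$. Lemma 5.4 gives, for each $t\in I$,
$$\big\|\mathcal K(\delta1_{[0,T]\setminus I'})(t)\big\|_\Omega\lesssim n^{-1/2}+\sum_{U'\le U}\eta_{U'}+\sum_{U\le U'\le T}(U/U')^2\eta_{U'} .$$
The first two terms are $O(\eta_U)$, because $\bar\rho>1/2$. The last sum equals $\eta_U\sum(U'/U)^{\bar\rho-5/2}$. It is $O(\eta_U\log(2T/U))$ if $\bar\rho\le5/2$, and $O(U^2T^{-r-5/2})$ if $\bar\rho>5/2$. These are covered by the second and third terms of $B(U)$. □

*Proof of Theorem 2.2.* The bound for $\hat\tau$ is contained in Lemma 5.4.

For $\kappa=N=0$, formula (5.3) reduces to (1.3), and $c_0=0$. Before truncation, therefore,
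$$|\log\hat p-\log p|\lesssim\Big|\int_0^T\frac{\delta(u)}u\,du\Big|+\Delta+\int_T^\infty\frac{|e(u)|}u\,du .$$
The $\|\cdot\|_\Omega$-norm of the right-hand side is at most a constant times
$$n^{-1/2}+\sum_{U\le T}\eta_U+T^{-r-1/2}\lesssim T^{-r-1/2}.$$
The exponential function is Lipschitz on the negative half-line, so the bound for $\hat p$ follows.

For $\hat f$ we first show that
$$\sum_{U\le S}U^{1-2\kappa}B(U)\lesssim\mathcal R_n.\tag{5.7}$$
The first term of $B$ contributes $O(S^{-2s})$. The second contributes
$$T^{-2s}\sum_{U\le S}(U/T)^{2\rho}\log^2(2T/U)\lesssim T^{-2s}.$$
The third contributes $T^{-2r-5}\sum_{U\le S}U^{5-2\kappa}$. This is $O(S^{-2s})$ if $\kappa<5/2$, and $O(T^{-2r-5})$ if $\kappa>5/2$. If $\kappa=5/2$, it is $O(T^{-2s}\log S)$, which is $O(S^{-2s})$ because $T/S$ is then of the order of a positive power of $n$. The fourth term is treated in the same way, with $3/2$ in place of $5/2$. This proves (5.7).

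Since $N=0$, we have $\phi_Y=e^F$, and $\phi_Y(t)$ lies in the disc used to define $\hat\phi(t)$. Treating $|\hat F-F|\le1$ and $|\hat F-F|>1$ separately, we obtain
$$|\hat\phi(t)-\phi_Y(t)|\lesssim(1+t)^{-\kappa}|\hat F(t)-F(t)|,\qquad0\le t\le S.\tag{5.8}$$
Lemma 5.5 and (5.7) now give $\mathrm E[1_\Omega\int_0^S|\hat\phi-\phi_Y|^2]\lesssim\mathcal R_n$.

It remains to treat the extrapolation. By (5.5) and the scaling argument of Lemma 5.4,
$$S\sum_{j=0}^JS^{-2\kappa-2j}|\hat b_j-b_j|^2\lesssim\int_{S/2}^S|\hat\phi-\phi_Y|^2+S^{-2s}.$$
The left-hand side bounds, up to a constant, the squared $L^2(S,\infty)$-norm of each $(\hat b_j-b_j)t^{-\kappa-j}$ with $\kappa+j\ge1$. For $\kappa=0$ it also bounds $S|\hat b_0-p|^2$. By (1.7), (5.5) and Plancherel's identity,
$$\|\hat f-f\|_2^2\lesssim\int_0^S|\hat\phi-\phi_Y|^2+S^{-2s}+1_{[\kappa=0]}(\hat p-p)^2.\tag{5.9}$$
For $\kappa=0$ we have $T^{-2r-1}\le S^{-2s}$, so the theorem follows. □

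*Proof of Theorem 2.3.* Theorem 2.2 gives all upper bounds except the last one for known errors. For that one, note that (5.9) holds for any initial estimator on $[0,S]$. Take $S=S_n$ and $\hat\phi(t)=e^{-i\tau t}\phi_{emp}(t)/\phi_Z(t)$. Its integrated variance is $O(S_n^{2\rho+1}/n)=O(S_n^{-2s})$.

For the lower bounds we use Le Cam's two-point method and Assouad's lemma, in their $\chi^2$ versions [24, Theorems 2.2 and 2.12]. In both it suffices that the one-observation $\chi^2$-divergence between neighbouring hypotheses is $O(1/n)$.

*The base model.* Take $\tau=0$ and
$$\phi_Z(t)=\tfrac12(1+t^2)^{-\rho/2}+\tfrac12(1+|t|)e^{-|t|},$$
$$\phi_0(t)=(1-it)^{-\kappa}A_0(t),\qquad A_0(t)=\tfrac12+\tfrac12(1-it)^{-1}.$$
The error is a mixture of a symmetric gamma law and the law with density $(2/\pi)(1+x^2)^{-2}$. Its density is therefore $k(x)\asymp(1+x^2)^{-2}$.

The signal is an equal mixture of gamma laws with shapes $\kappa$ and $\kappa+1$, where shape zero means the point mass at zero. Let $g_0$ be the density of its absolutely continuous part. Then $e^xg_0(x)$ is non-decreasing on $(0,\infty)$. Also $\operatorname{Re}A_0\ge1/2$ on $\mathbb C_+$, so $N=0$.

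In all the models below, $X$ has a density that is at least a constant times $(1+x^2)^{-2}$. If the characteristic functions of $X$ in two of them differ by $D$, then Plancherel's identity gives
$$\chi^2\lesssim\|D\|_2^2+\|D''\|_2^2 .\tag{5.10}$$
The function $\phi_Z$ and its first two derivatives are $O((1+|t|)^{-\rho})$. For $\phi_0\phi_Z$ the same holds with $\bar\rho$ in place of $\rho$. Fix an integer $\ell>\bar\rho+2$.

*The term $S_n^{-2s}$.* Let $S=\lceil S_n\rceil$. Choose a non-zero real $\beta\in C_c^\infty(0,1)$ whose moments of orders $0,\ldots,\ell$ vanish, and write $\phi_\beta$ for its Fourier transform. For $\omega\in\{0,1\}^S$, add to $g_0$ the function
$$S^{-s}\sum_{j=0}^{S-1}\omega_j\,\beta\big(S(x-1)-j\big).$$
The result is non-negative, since $g_0$ is bounded away from zero on $[1,2]$. The perturbation has integral zero and bounded $H^s$-norm. It changes $A_0(t)$ by at most
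$$S^{-s}|1-it|^\kappa|\phi_\beta(t/S)|\lesssim S^{-r}.$$
By the maximum principle the same bound holds on $\mathbb C_+$. So Condition 1.2 and $N=0$ are preserved.

Changing one $\omega_j$ gives $D(t)=\pm S^{-s-1}e^{it(1+j/S)}\phi_\beta(t/S)\phi_Z(t)$. By (5.10),
$$\chi^2\lesssim S^{-2s-2}\int(1+|t|)^{-2\rho}\min(1,|t/S|^{2\ell-2})\,dt\lesssim S^{-2s-2\rho-1}\le1/n .$$
Each coordinate contributes a constant times $S^{-2s-1}$ to the squared distance between the densities. Assouad's lemma gives the lower bound $S_n^{-2s}$, with $\tau$ and the errors known.

*A two-point family.* Let $T=T_n$ and $\varepsilon=T^{-r-1/2}$. Let $\nu\in C_c^\infty(0,1)$ be real, with Fourier transform $G$. Its moments $m_0,\ldots,m_\ell$ can be prescribed arbitrarily. Put
$$\phi_1(t)=\phi_0(t)\exp\big(\varepsilon G(t/T)-\varepsilon m_0\big).$$

We check that $\phi_1$ is a characteristic function. The factor $e^{\varepsilon G(t/T)}$ is the transform of the point mass at zero plus the function
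$$\zeta=\sum_{j\ge1}\varepsilon^j\nu_T^{*j}/j!,\qquad\nu_T(x)=T\nu(Tx).$$
The function $\nu_T^{*j}$ is carried by $[0,j/T]$ and bounded by $C^jT$. Hence $|\zeta(x)|\lesssim\varepsilon Te^{-Tx}1_{[x>0]}$. Monotonicity of $e^xg_0(x)$ gives $|g_0*\zeta|\lesssim\varepsilon g_0$. If $\kappa=0$, the atom contributes the further term $\zeta/2$, and $|\zeta|\lesssim T^{1/2-r}g_0=o(1)g_0$. So $\phi_1$ belongs to a probability measure on $[0,\infty)$ with bounded second moment.

The corresponding function $A$ equals $e^{-\varepsilon m_0}A_0+R$, where $|R(t)|\lesssim\varepsilon|G(t/T)|$. Thus $\int(1+t^2)^r|R|^2\lesssim\varepsilon^2T^{2r+1}=1$. The exponential factor has no zeros, so Condition 1.2 holds with $N=0$.

We compare the base model with three alternatives. In each of them one of $m_0,\ldots,m_\ell$ equals one and the others vanish.

(a) Take $m_0=1$, and keep $\tau$ and $Z$. Put $\Gamma(x)=G(x)-1$.

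(b) Take $m_1=1$ and $\tau=-\varepsilon/T$, and keep $Z$. Put $\Gamma(x)=G(x)-ix$.

(c) Take $m_2=1$, keep $\tau$, and replace $\phi_Z(t)$ by $\phi_Z(t)\exp(-\varepsilon\operatorname{Re}G(t/T))$. Put $\Gamma=i\operatorname{Im}G$.

In (c) the new error density is $k+k*\zeta_1$, where $\zeta_1$ is even and, as above, $|\zeta_1(x)|\lesssim\varepsilon Te^{-T|x|}$. Since $|k*\zeta_1|\lesssim\varepsilon k$, this is a symmetric density that satisfies Condition 1.3.

In all three cases,
$$D(t)=\phi_0(t)\phi_Z(t)\big(e^{\varepsilon\Gamma(t/T)}-1\big).$$
The smooth function $\Gamma$ is $O(|x|^{\ell+1})$ at zero, and $\operatorname{Re}\Gamma$, $\Gamma'$ and $\Gamma''$ are bounded. So the last factor of $D$ and its first two derivatives are $O(\varepsilon\min(|t/T|^{\ell-1},|t/T|))$. Since $\bar\rho>3/2$, (5.10) gives
$$\chi^2\lesssim\varepsilon^2T^{1-2\bar\rho}=T^{-2s-2\rho}=1/n .$$

It remains to measure the separation of the parameters.

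- In (a) with $\kappa=0$, the masses of the atom differ by a quantity of order $\varepsilon$. This gives the lower bound $T_n^{-2r-1}$ for $p$, with $\tau$ and the errors known.
- In (b) the values of $\tau$ differ by $\varepsilon/T$. The atom, if there is one, is unchanged, and $|\phi_1-\phi_0|\asymp\varepsilon t/T$ on $[0,1]$. This gives $T_n^{-2r-3}$ both for $\tau$ and for $f$ with $\tau$ unknown, with the errors known.
- In (c) the atom is again unchanged, and $|\phi_1-\phi_0|\asymp\varepsilon t^2/T^2$ on $[0,1]$. This gives $T_n^{-2r-5}$ for $f$, with $\tau$ known and the errors unknown.

These bounds, together with $S_n^{-2s}$, give every entry of the table. □

*Proof of Theorem 2.4.* Constants may now depend on the fixed law of $Y$. The estimator $\hat\tau$ is unchanged, and Lemma 5.4 applies to it. Estimate $N$ by the integer nearest to $\hat c_0/\pi-\kappa/2$. By Lemmas 5.3 and 5.4 this equals $N$ with probability tending to one, so we may treat $N$ as known.

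By Lemma 5.3, $|\phi^*(t)|\le C_*(1+t)^{-\kappa-2N}$ for a constant $C_*$ that depends only on $\kappa,r,L$. On $[0,S]$, let $\hat\phi^*(t)$ be the projection of $e^{\hat F(t)}$ on the disc with this radius. Set $\hat\phi^*(t)=0$ for $t>S$, and extend it to $t<0$ by conjugation. As in (5.8),
$$(1+t)^{2N}|\hat\phi^*-\phi^*|\lesssim(1+t)^{-\kappa}|\hat F-F|\quad\text{on }[0,S].\tag{5.11}$$

Let $m=\lceil2r+3\rceil$. We claim that
$$\mathcal E:=\int_0^\infty(1+t)^{4N-2m}|\hat\phi^*-\phi^*|^2dt=O_P\big(\min(\mathcal R_n,T^{-2r-1})\big).\tag{5.12}$$
On $[0,S]$, the bound $\mathcal R_n$ follows from (5.11), Lemma 5.5 and (5.7). The bound $T^{-2r-1}$ follows in the same way from $B(U)\lesssim U^4T^{-2r-1}$. For the first term of $B$, this inequality holds because that term is of order $U^{2\bar\rho}/n\asymp T^{-2r}(U/T)^{2\bar\rho}$. The integral over $t>S$ is $O(S^{1-2\kappa-2m})$, which satisfies both bounds because $S\gtrsim T^{1/2}$.

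For a bounded function $\psi$, let $\Lambda\psi$ be the restriction to $(M,\infty)$ of the inverse Fourier transform of $(1+it)^{-m}\psi(t)$. Multiplication by $(1+it)^{-m}$ is convolution with a density on $(-\infty,0]$, and its inverse is a differential operator. So, if $\psi$ is the transform of a finite signed measure, $\Lambda\psi=0$ if and only if that measure is carried by $(-\infty,M]$.

Put $y_j=\Lambda(t^{2j}\phi^*)$ and $\hat y_j=\Lambda(t^{2j}\hat\phi^*)$ for $0\le j\le N$. Since $Y\le M$,
$$y_0+\sum_{j=1}^Nq_jy_j=\Lambda\phi_Y=0 .$$
By Lemma 5.2, the functions $y_1,\ldots,y_N$ are linearly independent in $L^2(M,\infty)$. By Plancherel's identity, $\|\hat y_j-y_j\|_2^2\lesssim\mathcal E$.

Let $\hat q_0=1$, and let $\hat q_1,\ldots,\hat q_N$ minimise $\|\hat y_0+\sum_{j\ge1}\hat q_j\hat y_j\|_2$. The Gram matrix of this least squares problem converges in probability to an invertible matrix. Hence $|\hat q-q|^2=O_P(\mathcal E)$.

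If $\kappa=0$, estimate $p/q_N$ from (5.3), replacing $\theta_Y(u)$ by $\tilde\theta(u)+(\pi N-\hat c_0)1_{[u>T]}$. The error of the integral is the same expression as in the proof of Theorem 2.2, so its square is $O_P(T^{-2r-1})$. Multiply this estimator by $\hat q_N$ and truncate as before. By (5.12), the resulting $\hat p$ satisfies $(\hat p-p)^2=O_P(T^{-2r-1})$.

Finally, put $\hat\phi(t)=\hat\phi^*(t)\sum_j\hat q_jt^{2j}$ on $[0,S]$. By (5.11), Lemma 5.5 and (5.7),
$$\int_0^S|\hat\phi-\phi_Y|^2=O_P(\mathcal R_n)+O_P(\mathcal E)\int_0^S(1+t)^{-2\kappa}dt .$$
For $\kappa\ge1$ the last term is $O_P(\mathcal E)=O_P(\mathcal R_n)$. For $\kappa=0$ it is $O_P(ST^{-2r-1})=O_P(S^{-2s})$. Extrapolate $\hat\phi$ and define $\hat f$ as in Section 1. Inequality (5.9) completes the proof. □

## References

[1] Aigner, D., Lovell, C. A. K. and Schmidt, P. (1977). Formulation and estimation of stochastic frontier production function models. *J. Econometrics* 6, 21–37.

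[2] Belomestny, D. and Reiß, M. (2006). Spectral calibration of exponential Lévy models. *Finance Stoch.* 10, 449–474.

[3] Bode, H. W. (1945). *Network Analysis and Feedback Amplifier Design*. Van Nostrand.

[4] Bordes, L., Mottelet, S. and Vandekerkhove, P. (2006). Semiparametric estimation of a two-component mixture model. *Ann. Statist.* 34, 1204–1232.

[5] Butucea, C. and Matias, C. (2005). Minimax estimation of the noise level and of the deconvolution density in a semiparametric convolution model. *Bernoulli* 11, 309–340.

[6] Capitao-Miniconi, J., Gassiat, E. and Lehéricy, L. (2024). Deconvolution of repeated measurements corrupted by unknown noise. arXiv:2409.02014.

[7] Comte, F. and Kappus, J. (2015). Density deconvolution from repeated measurements without symmetry assumption on the errors. *J. Multivariate Anal.* 140, 31–46.

[8] Delaigle, A. and Hall, P. (2016). Methodology for non-parametric deconvolution when the error distribution is unknown. *J. R. Stat. Soc. Ser. B* 78, 231–252.

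[9] Delaigle, A., Hall, P. and Meister, A. (2008). On deconvolution with repeated measurements. *Ann. Statist.* 36, 665–685.

[10] van Es, B., Gugushvili, S. and Spreij, P. (2008). Deconvolution for an atomic distribution. *Electron. J. Stat.* 2, 265–297.

[11] Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. *Ann. Statist.* 19, 1257–1272.

[12] Florens, J.-P., Simar, L. and Van Keilegom, I. (2020). Estimation of the boundary of a variable observed with symmetric error. *J. Amer. Statist. Assoc.* 115, 425–441.

[13] Garnett, J. B. (2007). *Bounded Analytic Functions*, revised first edition. Springer.

[14] Gassiat, E., Le Corff, S. and Lehéricy, L. (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. *Ann. Statist.* 50, 303–323.

[15] Goldenshluger, A. and Tsybakov, A. (2004). Estimating the endpoint of a distribution in the presence of additive observation errors. *Statist. Probab. Lett.* 68, 39–49.

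[16] Gugushvili, S., van Es, B. and Spreij, P. (2011). Deconvolution for an atomic distribution: rates of convergence. *J. Nonparametr. Stat.* 23, 1003–1029.

[17] Hayes, M. H., Lim, J. S. and Oppenheim, A. V. (1980). Signal reconstruction from phase or magnitude. *IEEE Trans. Acoust. Speech Signal Process.* 28, 672–680.

[18] Hunter, D. R., Wang, S. and Hettmansperger, T. P. (2007). Inference for mixtures of symmetric distributions. *Ann. Statist.* 35, 224–251.

[19] Kneip, A., Simar, L. and Van Keilegom, I. (2015). Frontier estimation in the presence of measurement error with unknown variance. *J. Econometrics* 184, 379–393.

[20] Lee, M., Shen, H., Burch, C. and Marron, J. S. (2010). Direct deconvolution density estimation of a mixture distribution motivated by mutation effects distribution. *J. Nonparametr. Stat.* 22, 1–22.

[21] Li, T. and Vuong, Q. (1998). Nonparametric estimation of the measurement error model using multiple indicators. *J. Multivariate Anal.* 65, 139–165.

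[22] Mynbaev, K., Martins-Filho, C. and Brown, C. (2026). Estimation of distribution functions, their jumps and interval probabilities under measurement error. arXiv:2608.13152.

[23] Neumann, M. H. (1997). On the effect of estimating the error density in nonparametric deconvolution. *J. Nonparametr. Stat.* 7, 307–330.

[24] Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.
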